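\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bF{\mathbb F}
\newcommand\mF{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Kaipa's formula for the number of MDS codes]{A short proof of Kaipa's asymptotic formula for the number of $[n,k]$ $q$-ary MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kaipa's three-term expansion in $q$ of the number of $[n,k]$ MDS codes over $\bF_q$ by an elementary count, choosing the columns of a generator matrix one at a time.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-dimensional linear code in $\bF_q^n$ is MDS if every $k$ columns of a generator matrix form a basis of $\bF_q^k$. Write $\gamma(k,n)$ for the number of such codes, and put
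\[ \delta:=k(n-k), \qquad N:=\tbinom nk . \]
Throughout, $1\le k\le n$ are fixed and implied constants depend only on $k$ and $n$. Exact formulae for $\gamma(k,n)$ are available in only a few cases; see \cite{Glynn,ISS,Isham}. For arbitrary $k$ and $n$, Ghorpade and Lachaud \cite{GL} showed that
\[ \gamma(k,n)=q^\delta+(1-N)\,q^{\delta-1}+O(q^{\delta-2}), \]
and Kaipa \cite{Kaipa} found the next term. We give a new proof of his theorem.

\begin{theorem}[Kaipa] \label{main}
For all $1\le k\le n$,
\[ \gamma(k,n)=q^\delta+(1-N)\,q^{\delta-1}+a_2\,q^{\delta-2}+O(q^{\delta-3}), \]
where
\[ a_2=N\,k(n-k)\,\frac{k^2-nk+n+3}{2(k+1)(n-k+1)}+\frac{N^2}{2}-\frac{5N}{2}+2 . \]
\end{theorem}

For $2\le k<n$, the quotient $\gamma(k,n)/(q-1)^{n-1}$ counts ordered $n$-arcs in $PG(k-1,q)$ up to projective equivalence. Carrying out the division gives \cite[Corollary 1.2]{Kaipa}, with the exponents as corrected in \cite[\S 3]{Isham}.

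\begin{corollary}
With $b_2=a_2-(n-1)(N-n)-\binom{n-1}{2}$, we have
\[ \frac{\gamma(k,n)}{(q-1)^{n-1}}=q^{\delta-n+1}-(N-n)\,q^{\delta-n}+b_2\,q^{\delta-n-1}+O(q^{\delta-n-2}). \]
\end{corollary}

The proof in \cite{Kaipa}, which is the only earlier one we know, applies inclusion-exclusion to all $N$ Pl\"ucker coordinates at once. It therefore needs three-term estimates for linear sections of the Grassmannian. These rest on the classification of the linear subspaces of the Grassmannian, on Nogin's results on Grassmann codes, and on an inductive study of indecomposable $k$-forms.

Our plan is to add one column at a time. The new column must avoid the hyperplanes spanned by the old ones (Section \ref{sec2}), so inclusion-exclusion involves only subspaces of $\bF_q^k$. The first two terms of the resulting count do not depend on the old columns. The third does, but it is enough to know it outside a proportion $O(1/q)$ of cases, and a short linear algebra argument provides this (Section \ref{sec3}). Multiplying the counts gives the theorem (Section \ref{sec4}).

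Counting arcs by adding and removing points is an old idea; see Glynn \cite{Glynn} and, in higher dimension, Isham \cite{Isham}. Conditioning on columns is also used in \cite{ABCCEZ}, where $k$ and $n$ grow with $q$. The hyperplanes we meet form a discriminantal arrangement of Manin and Schechtman \cite{MS}, in the description given by Falk \cite{Falk}. Their complements are the fibres of the map forgetting a point, a fact used in \cite{ABFKST} to compute Euler characteristics. In characteristic zero, the generic intersection lattice was determined by Athanasiadis \cite{Ath}, its characteristic polynomial is studied in \cite{KNT}, and the exceptional intersections of codimension two were classified by Libgober and Settepanella \cite{LS}. Lemma \ref{special} below is a counting version over $\bF_q$ of the known generic behaviour in codimension two. We prove it directly, and no result from these papers is used in the proof of Theorem \ref{main}.

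\section{MDS codes as tuples of vectors} \label{sec2}

Let $V=\bF_q^k$. For $m\ge k$, let $X_m$ be the set of tuples $v=(v_1,\dots,v_m)\in V^m$ in which every $k$ entries form a basis of $V$. Read as lists of columns, these are the generator matrices of the $[m,k]$ MDS codes. Hence
\begin{equation} \label{eq:X}
|X_m|=g\,\gamma(k,m), \qquad\text{where}\quad g:=|GL_k(\bF_q)|=\prod_{i=0}^{k-1}(q^k-q^i)\ge 2^{-k}q^{k^2}.
\end{equation}

Given $v\in X_m$ and a $(k-1)$-subset $A$ of $\{1,\dots,m\}$, let $H_A\subset V$ be the hyperplane spanned by $\{v_i:i\in A\}$. By the definition of $X_m$,
\begin{equation} \label{eq:member}
v_i\in H_A \iff i\in A .
\end{equation}
In particular these $M_m:=\binom{m}{k-1}$ hyperplanes are distinct. Let $e(v)$ be the number of vectors $w\in V$ lying on none of them. These are exactly the $w$ for which $(v,w)\in X_{m+1}$, so
\begin{equation} \label{eq:ext}
|X_{m+1}|=\sum_{v\in X_m}e(v).
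\end{equation}
For a family $\mF$ of $(k-1)$-subsets of $\{1,\dots,m\}$, put $W_\mF:=\bigcap_{A\in\mF}H_A$, the empty family giving $V$. Inclusion-exclusion over all such families gives
\begin{equation} \label{eq:IE}
e(v)=\sum_{\mF}(-1)^{|\mF|}\,q^{\dim W_\mF}.
\end{equation}
The number of terms in this sum does not depend on $q$.

\section{Hyperplanes spanned by the columns} \label{sec3}

To evaluate \eqref{eq:IE} up to $O(q^{k-3})$, we must know when three or more of the hyperplanes meet in codimension two.

\begin{definition}
Let $|\mF|\ge3$. We call $\mF$ a \emph{pencil} for $v\in X_m$ if $W_\mF$ has codimension $2$, and a \emph{star} if its members contain a common $(k-2)$-subset. We call $v$ \emph{special} if it has a pencil which is not a star.
\end{definition}

A star is a pencil for every $v$, since its hyperplanes are distinct and share $k-2$ independent vectors. When $k=3$, for example, a special tuple represents a plane arc with three secants through a point off the arc.

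\begin{lemma} \label{special}
The number of special tuples in $X_m$ is $O(q^{km-1})$.
\end{lemma}

\begin{proof}
Fix a family $\mF$ with $|\mF|\ge3$ which is not a star. It suffices to show that $\mF$ is a pencil for at most $q^{km-1}$ tuples. The intersection $D$ of its members has at most $k-3$ elements. So we can fix distinct $A,B,C\in\mF$ and distinct $i,j\in A\setminus D$.

Suppose $\mF$ is a pencil for $v$. Comparing dimensions, we get
\[ W_\mF=H_A\cap H_B=H_A\cap H_C=H_B\cap H_C . \]
By \eqref{eq:member}, both $v_i$ and $v_j$ lie in $H_A\setminus W_\mF$. For $v_i$ this implies $i\notin B\cup C$, and for $v_j$ it implies $H_A=W_\mF+\bF_q v_j$. Thus
\[ v_i\in H_A=(H_B\cap H_C)+\bF_q v_j , \]
and the right side is a hyperplane determined by the entries of $v$ other than $v_i$. There are at most $q^{k(m-1)}$ choices for those entries, and then at most $q^{k-1}$ choices for $v_i$.
\end{proof}

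With the convention $\binom{m}{-1}=0$, define
\[ s_m:=\binom{m}{k-2}-(k-1)\binom{m}{k-1}+\binom k2\binom mk . \]

\begin{proposition} \label{count}
For $v\in X_m$ we have
\[ e(v)=q^k-M_m\,q^{k-1}+\left(\tbinom{M_m}{2}-s_m\right)q^{k-2}+
\begin{cases} O(q^{k-2}) & \text{if $v$ is special,}\\ O(q^{k-3}) & \text{otherwise.}\end{cases} \]
\end{proposition}

\begin{proof}
As the hyperplanes are distinct, the families with at most two members contribute $q^k-M_mq^{k-1}+\binom{M_m}{2}q^{k-2}$ to \eqref{eq:IE}. If $k=1$ there are no other families and $s_m=0$, so let $k\ge2$.

Each star arises exactly once by choosing a $(k-2)$-subset $D$ and then $r\ge3$ of the $u:=m-k+2$ sets of size $k-1$ containing $D$. The stars therefore contribute $q^{k-2}$ times
\[ \binom{m}{k-2}\sum_{r\ge3}(-1)^r\binom ur=-\binom{m}{k-2}\left(1-u+\binom u2\right)=-s_m . \]
Every remaining family has $\dim W_\mF\le k-2$, and equality can hold only if $v$ is special.
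\end{proof}

\section{Proof of the asymptotic formula} \label{sec4}

Put $t:=1/q$ and $p_m:=\gamma(k,m)/q^{k(m-k)}$. Then $p_k=1$, and $p_m\le 2^k$ by \eqref{eq:X}. For $k\le m<n$, substitute Proposition \ref{count} into \eqref{eq:ext}. By Lemma \ref{special}, the errors add up to
\[ O(q^{km-1})\cdot O(q^{k-2})+q^{km}\cdot O(q^{k-3})=O(q^{km+k-3}). \]
Dividing by $g\,q^{k(m+1-k)}\ge 2^{-k}q^{km+k}$, we obtain
\begin{align*}
p_{m+1}&=p_m\left(1-M_m\,t+\left(\tbinom{M_m}{2}-s_m\right)t^2\right)+O(t^3)\\
&=p_m\,(1-t)^{M_m}(1-s_mt^2)+O(t^3).
\end{align*}
We iterate this from $m=k$ to $m=n-1$. Pascal's rule gives
\begin{equation} \label{eq:pascal}
\sum_{m=k}^{n-1}\binom mj=\binom{n}{j+1}-\binom{k}{j+1},
\end{equation}
so the exponents $M_m$ add up to $N-1$. With $S:=\sum_{m=k}^{n-1}s_m$, it follows that
\begin{align*}
p_n&=(1-t)^{N-1}(1-St^2)+O(t^3)\\
&=1+(1-N)\,t+\left(\tbinom{N-1}{2}-S\right)t^2+O(t^3).
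\end{align*}

It remains to identify the coefficient of $t^2$ with $a_2$. Using \eqref{eq:pascal} together with $\binom{n}{k-1}=\frac{Nk}{n-k+1}$ and $\binom{n}{k+1}=\frac{N(n-k)}{k+1}$, we find
\begin{align*}
S&=\binom{n}{k-1}-k-(k-1)(N-1)+\binom k2\binom{n}{k+1}\\
&=N-1-\frac{N\delta}{n-k+1}+\frac{N\delta\,(k-1)}{2(k+1)}\\
&=N-1-N\delta\,\frac{k^2-nk+n+3}{2(k+1)(n-k+1)} .
\end{align*}
Since $\binom{N-1}{2}-(N-1)=N^2/2-5N/2+2$, we get $\binom{N-1}{2}-S=a_2$. Multiplying $p_n$ by $q^\delta$ proves Theorem \ref{main}. \qed

\section{Conclusion}

Theorem \ref{main} has been derived from inclusion-exclusion in $\bF_q^k$ and Lemma \ref{special}. The argument bypasses, and does not reprove, the estimates in \cite{Kaipa} for arbitrary linear sections of the Grassmannian, which are of independent interest for Grassmann codes. It also explains the third coefficient, by writing it as
\[ a_2=\binom{N-1}{2}-\sum_{m=k}^{n-1}s_m . \]
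The first term is what we would get if the $N-1$ nonconstant maximal minors of a systematic generator matrix vanished independently, each with probability $1/q$. The sum is the correction due to stars. For $k=3$ the numbers $s_3,\dots,s_8$ are $0,4,15,36,70,120$. They give $a_2=152,\,506,\,1360,\,3158$ for $n=6,7,8,9$, in agreement with the values from the exact formulae recorded in \cite[\S 1]{Kaipa}.

\begin{thebibliography}{99}

\bibitem{ABFKST} D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels and S.~Telen, \emph{Likelihood degenerations}, arXiv:2107.10518.

\bibitem{ABCCEZ} R.~Appuswamy, M.~Bazzani, S.~Congero, J.~Connelly, M.~Ekaireb and K.~Zeger, \emph{Probability of super-regular matrices and MDS codes over finite fields}, arXiv:2603.20983.

\bibitem{Ath} C.~A. Athanasiadis, \emph{The largest intersection lattice of a discriminantal arrangement}, Beitr\"age Algebra Geom. \textbf{40} (1999), 283--289.

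\bibitem{Falk} M.~Falk, \emph{A note on discriminantal arrangements}, Proc. Amer. Math. Soc. \textbf{122} (1994), 1221--1227.

\bibitem{GL} S.~R. Ghorpade and G.~Lachaud, \emph{Hyperplane sections of Grassmannians and the number of MDS linear codes}, Finite Fields Appl. \textbf{7} (2001), 468--506.

\bibitem{Glynn} D.~G. Glynn, \emph{Rings of geometries II}, J. Combin. Theory Ser. A \textbf{49} (1988), 26--66.

\bibitem{ISS} A.~V. Iampolskaia, A.~N. Skorobogatov and E.~A. Sorokin, \emph{Formula for the number of $[9,3]$ MDS codes}, IEEE Trans. Inform. Theory \textbf{41} (1995), 1667--1671.

\bibitem{Isham} K.~Isham, \emph{An algorithm for counting arcs in higher-dimensional projective space}, arXiv:2108.01024.

\bibitem{Kaipa} K.~Kaipa, \emph{An asymptotic formula in $q$ for the number of $[n,k]$ $q$-ary MDS codes}, IEEE Trans. Inform. Theory \textbf{60} (2014), 7047--7057; arXiv:1311.0461.

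\bibitem{KNT} H.~Koizumi, Y.~Numata and A.~Takemura, \emph{On intersection lattices of hyperplane arrangements generated by generic points}, arXiv:1009.3676.

\bibitem{LS} A.~Libgober and S.~Settepanella, \emph{Strata of discriminantal arrangements}, J. Singul. \textbf{18} (2018), 440--454.

\bibitem{MS} Yu.~I. Manin and V.~V. Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. \textbf{17} (1989), 289--308.

\end{thebibliography}

\end{document}
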